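\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }{\hfill$\Box$\end{trivlist}}
\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition} \em}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Deforming Lagrangian fibrations to fibrations with a holomorphic section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
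We determine which Lagrangian fibrations can be deformed to have a holomorphic section. For a primitive symplectic variety with $\Q$-factorial terminal singularities, and in particular for an irreducible holomorphic symplectic manifold, this is possible exactly when some integral homology class has degree one over the base. Nothing is assumed about the singular fibres or the singularities of the base. We also construct a symplectic orbifold whose fibration has local sections everywhere but fails this condition. It is locally isomorphic over the base to a fibration with a section, yet the two varieties lie in different deformation classes.
\end{abstract}

\section{Introduction}

Kodaira showed that an elliptic surface without multiple fibres is obtained by regluing an elliptic surface with a section, and that for K3 surfaces the regluing can be undone by a deformation. As a step towards classifying holomorphic symplectic manifolds, Sawon~\cite{sawon} asked whether a Lagrangian fibration can likewise be deformed until it acquires a global section. He proved this for a four-fold fibred by Jacobians of genus two curves, by moving the gerbe of a twisted Fourier-Mukai transform to zero.

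In general there is a topological obstruction. A section of $f:X^{2n}\to B$ is a cycle of degree one over $B$, so the map
$$f_*:\HH_{2n}(X,\Z)\to\HH_{2n}(B,\Z)=\Z$$
must be onto. When $X$ is smooth this says that the class of a fibre is primitive modulo torsion. It fails for the Mukai system studied by Hellmann~\cite{hellmann}, as pointed out in~\cite{bkv}. Our main result is that there is no other obstruction: {\em a Lagrangian fibration on a $\Q$-factorial terminal primitive symplectic variety deforms to one with a holomorphic section if and only if $f_*$ is onto\/} (Theorem~\ref{main}).

The closest earlier results produce meromorphic sections. Bogomolov, Kamenova, and Verbitsky~\cite{bkv} found one on a deformation of $X$ when $X$ is smooth, $B=\PP^n$, and the fibre class is primitive; their theorem is stated for fibres that are reduced in codimension one. Koll\'ar~\cite{kollar_twists} used a homology class of degree one to construct a twist with a rational section, for general abelian fibre spaces with numerically trivial relative canonical class. However, rational sections need not be regular (see Kim~\cite{kim}). Holomorphic sections were studied by Abasheva and Rogov~\cite{ar}, building on Markman~\cite{markman}, under hypotheses on the fibres and on the vanishing of an obstruction. Assuming that local sections exist, Sacc\`a~\cite{sacca} constructed a second hyperk\"ahler manifold which has a holomorphic section, and conjectured that twisting does not change the deformation class.

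Our proof has two steps. First we convert a cycle of degree one into a class in $\HH^2(X,\Q)$, and use this class to reglue $X$ by translations of finite order. The new fibration has a section over a dense open set, and this section is locally fixed by a rational self-map of $X$ which expands the fibres. Then we show that if $X$ has Picard number two, which can be arranged by a small deformation, such a section extends over the whole base. The second step is a geometric form of Tate's argument that fixed points have canonical height zero. It involves no analysis of the singular fibres.

It is natural to hope that the homological condition follows from the existence of local sections, which was part of the setting of~\cite{sawon}. We show that for singular varieties it does not (Theorem~\ref{example}). In our example twisting changes the deformation class of the variety itself, a possibility discussed at the end of~\cite{sawon}. Thus the analogue of Sacc\`a's conjecture fails for primitive symplectic orbifolds. We do not decide whether such an example exists among irreducible holomorphic symplectic manifolds. Engel and Marquand~\cite{em} have reported a classification of these manifolds when $b_2\geq5$, without claiming a complete proof. We make no use of it, and it does not cover singular varieties.

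Section 2 collects the facts we need about symplectic varieties. In Section 3 we study the torsor formed by the smooth fibres and construct the regluing. Section 4 contains the extension of the section and the main theorem, and Section 5 contains the example.

\section{Symplectic varieties}

We recall the basic properties of Lagrangian fibrations and their deformations, and then prove two lemmas about classes of degree two. We work over $\C$, with the classical topology.

\subsection{Definition and basic properties}

\begin{definition}
A primitive symplectic variety is a normal projective variety $X$ such that $\HH^1(X,\OO)=0$ and $\HH^0(X_{\reg},\Omega^2)$ is spanned by a symplectic form $\sigma$ which extends holomorphically to a resolution. A Lagrangian fibration is a surjective morphism $f:X\to B$ with connected fibres onto a normal projective variety with $0<\dim B<\dim X$.
\end{definition}

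Write $\dim X=2n$. By Matsushita's theorem, extended to this setting by Schwald~\cite{schwald}, $B$ and all fibres of $f$ have dimension $n$, and the general fibre is a Lagrangian abelian variety in $X_{\reg}$.

The singularities of $X$ are rational and its canonical bundle is trivial. Koll\'ar's theorems~\cite{kollar86}, applied to a resolution, therefore show that the sheaves $R^if_*\OO_X$ are torsion-free and that
\begin{equation}\label{split}
\HH^k(X,\OO)\cong\bigoplus_i\HH^{k-i}(B,R^if_*\OO_X).
\end{equation}
Moreover $\HH^2(X,\Q)$ injects into the cohomology of a resolution, so its Hodge structure is pure.

{\em From now on $X$ is assumed to be $\Q$-factorial and terminal.\/} Fix an ample line bundle $H$ on $X$, and put
$$B^\circ:=B_{\reg}\setminus f(\mathrm{Sing}\,X),\qquad X^\circ:=f^{-1}(B^\circ).$$
Then $X^\circ\to B^\circ$ is a proper map of manifolds.

\begin{lemma}\label{codim}
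The complements of $B^\circ$ in $B$ and of $X^\circ$ in $X$ have codimension at least two.
\end{lemma}

\begin{proof}
By Kaledin~\cite{kaledin}, $\mathrm{Sing}\,X$ is a finite union of smooth locally closed Poisson subvarieties on which the Poisson structure is symplectic. Since $X$ is terminal, each has dimension $2r\leq 2n-4$ by Namikawa~\cite{namikawa}. Functions pulled back from $B$ Poisson commute, because the general fibre is Lagrangian. Their differentials along such a subvariety therefore span an isotropic subspace, and its image in $B$ has dimension at most $r\leq n-2$. As $B$ is normal, this proves the first claim. The second follows because $f$ is equidimensional.
\end{proof}

\subsection{Deformations}

\begin{definition}
A family of Lagrangian fibrations consists of maps $\mathcal X\to\mathcal B\to S$, with $S$ connected, $\mathcal X\to S$ proper and locally trivial, and $\mathcal B\to S$ flat and projective. We require that $\mathcal X_s\to\mathcal B_s$ be a surjection of normal spaces with connected fibres, whose general fibre is a Lagrangian torus for a symplectic form on $(\mathcal X_s)_{\reg}$. A fibration deforms to another if they are joined by a finite chain of families.
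\end{definition}

Here `locally trivial' means that $\mathcal X$ is a product near each of its points. We do not require the intermediate members to be K\"ahler, though in the smooth case ours will be.

\begin{definition}
The index of $f$ is the positive generator of the image of $f_*:\HH_{2n}(X,\Z)\to\HH_{2n}(B,\Z)=\Z$.
\end{definition}

\begin{lemma}\label{invariant}
The index is constant in a family of Lagrangian fibrations.
\end{lemma}

\begin{proof}
A proper locally trivial family is topologically a fibre bundle, compatibly with the singular loci~\cite{av}. Let $L$ be relatively ample on $\mathcal B$. The degree of a cycle $\xi$ over $\mathcal B_s$ is $\langle f^*c_1(L)^n,\xi\rangle/(L^n\cdot\mathcal B_s)$. The numerator is unchanged by parallel transport of $\xi$, and the denominator is constant by flatness.
\end{proof}

\begin{proposition}\label{general}
The fibration $f$ has arbitrarily small deformations whose total space is a $\Q$-factorial terminal primitive symplectic variety of Picard number two.
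\end{proposition}

\begin{proof}
We quote two results. By Bakker and Lehn~\cite{bl}, the locally trivial deformation space of $X$ is smooth, its period map is a local isomorphism, and small locally trivial deformations remain $\Q$-factorial. Secondly, if $L$ is the pull-back of an ample bundle on $B$, then $f$ extends to a family of Lagrangian fibrations over the germ where $c_1(L)$ stays of type $(1,1)$. This is due to Matsushita~\cite{matsushita16} for smooth $X$; for singular $X$ see~\cite[Appendix A]{efgms}.

Now deform $X$ keeping both $H$ and $L$ of type $(1,1)$. Small deformations are projective because $H$ stays ample, and terminal by local triviality. Their periods fill an open subset of the period domain of $\{H,L\}^\perp$. So for a very general one, $H$ and $L$ span the rational $(1,1)$-classes.
\end{proof}

When the Picard number is two, every divisor on $X$ is numerically equivalent over $B$ to a rational multiple of $H$. This is the only way in which we use that hypothesis.

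\subsection{Classes of degree two}

\begin{lemma}\label{extend}
The restriction $\HH^2(X,\Q)\to\HH^2(X^\circ,\Q)$ is onto.
\end{lemma}

\begin{proof}
By Lemma~\ref{codim}, $\HH^2(X^\circ,\Q)=\HH^2(X_{\reg},\Q)$. The singular locus has codimension at least four, so this is the intersection cohomology $\mathrm{IH}^2(X,\Q)$. Let $\tilde X\to X$ be a resolution which is an isomorphism over $X_{\reg}$. By the decomposition theorem, every class in $\HH^2(X_{\reg},\Q)$ then extends to $\tilde X$. Since $X$ is $\Q$-factorial with rational singularities, $\HH^2(\tilde X,\Q)$ is spanned by $\HH^2(X,\Q)$ and the exceptional divisors~\cite[12.1.6]{km92}. The latter restrict to zero on $X^\circ$.
\end{proof}

\begin{lemma}\label{allfibres}
Suppose that $X$ has Picard number two. If $x\in\HH^2(X,\Q)$ vanishes on a general fibre, then it vanishes on every fibre.
\end{lemma}

\begin{proof}
Write $\HH^2(X,\Q)=\mathrm{T}\oplus\mathrm{NS}_\Q$, where $\mathrm{T}$ is the smallest Hodge substructure whose complexification contains $\bar\sigma$. Let $X_b$ be any fibre, and let $Y$ be the disjoint union of resolutions of its components. The kernel of $\HH^2(X_b,\Q)\to\HH^2(Y,\Q)$ has weights less than two~\cite{deligne}, while $\HH^2(X,\Q)$ is pure. So a class on $X$ vanishes on $X_b$ as soon as it vanishes on $Y$.

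The section of $R^2f_*\OO_X$ defined by $\bar\sigma$ is generically zero, and hence zero by torsion-freeness. Thus $\bar\sigma$ vanishes on $Y$, and so does all of $\mathrm{T}$. We may therefore assume $x\in\mathrm{NS}_\Q$. Over $B$ it is numerically a multiple of $H$, and the multiple is zero because $x$ vanishes on a general fibre. Hence $x$ is numerically trivial on $Y$, and so zero in $\HH^2(Y,\Q)$.
\end{proof}

\section{Torsors and regluing}

In this section we describe the smooth fibres by a torsor $\T$ under a torsion group, which takes the place of the gerbe in~\cite{sawon}. We show that when the index is one its class comes from $\HH^2(X,\Q)$, and that such a class can be removed by regluing.

\subsection{The smooth fibres}

Let $U\subset B^\circ$ be a non-empty Zariski open set over which $f$ is smooth. Then $X_U:=f^{-1}(U)$ is a torsor over an abelian scheme $A\to U$, and we have an exact sequence
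$$0\to\Gamma\to\mathrm{Lie}\,A\stackrel{\exp}{\longrightarrow}A\to0,$$
where $\Gamma\cong R^{2n-1}f_*\Z$ is the local system of first homology groups of the fibres. We use the same letter for its pull-backs, and put $\Gamma_\Q:=\Gamma\otimes\Q$.

Let $\kappa\in\HH^1(A,\Gamma)$ be the class of the covering $\mathrm{Lie}\,A\to A$. On a fibre it is the tautological class, that is, the identity of $\mathrm{Hom}(\Gamma_b,\Gamma_b)$. For a map $\phi$ to $A$ over $U$, the class $\phi^*\kappa$ is that of the torsor of log\-a\-rithms of $\phi$, so it is additive in $\phi$. Write $d:X_U\times_UX_U\to A$ for the difference map $(y_1,y_2)\mapsto y_1-y_2$.

Suppose that $f$ has index one. A cycle of degree one restricts to a Borel-Moore class on the manifold $X^\circ$. Its Poincar\'e dual is a class
$$\xi\in\HH^{2n}(X^\circ,\Z)$$
with integral one on the smooth fibres. Integrating along fibres, we define
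\begin{equation}\label{cxi}
c_\xi:=\pr_{1*}(d^*\kappa\cup\pr_2^*\xi)\in\HH^1(X_U,\Gamma).
\end{equation}

\begin{lemma}\label{taut}
The class $c_\xi$ restricts to the tautological class on each fibre.
\end{lemma}

\begin{proof}
Let $\kappa_F$ be the tautological class of a fibre $F$. On $F\times F$ we have $d^*\kappa=\pr_1^*\kappa_F-\pr_2^*\kappa_F$. Now $\int_F\xi=1$, and $\kappa_F\cup\xi|_F=0$ for reasons of degree.
\end{proof}

Shrink $U$ so that $X_U$ contains a multisection $Z$ which is finite and \'etale over $U$, of degree $m$ say. Define a morphism
$$\psi:X_U\to A,\qquad\psi(y):=\sum_{z\in Z_{f(y)}}(y-z).$$
It satisfies $\psi(y+g)=\psi(y)+mg$ for $g\in A$.

\begin{definition}
Let $\T$ be the sheaf on $U$ of local holomorphic sections $s$ of $X_U$ for which $\psi(s)$ is locally a torsion section of $A$. It is a torsor over $\Gamma_\Q/\Gamma$, and we denote its class by $\tau\in\HH^1(U,\Gamma_\Q/\Gamma)$.
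\end{definition}

Put $c:=\frac1m\psi^*\kappa\in\HH^1(X_U,\Gamma_\Q)$. This class is tautological on fibres. Since $md=\psi\circ\pr_1-\psi\circ\pr_2$, with rational coefficients we have
\begin{equation}\label{dk}
d^*\kappa=\pr_1^*c-\pr_2^*c.
\end{equation}

\begin{lemma}\label{lift}
Suppose that $f$ has index one, and put $a:=f_*(c\cup\xi)\in\HH^1(U,\Gamma_\Q)$. Then the image of $a$ in $\HH^1(U,\Gamma_\Q/\Gamma)$ is $-\tau$.
\end{lemma}

\begin{proof}
The class $c$ is represented by the $\Gamma_\Q$-torsor on $X_U$ whose fibre at $y$ is
$$\{w\in\mathrm{Lie}\,A_{f(y)}\mid\psi(y-\exp w)\mbox{ is torsion}\}.$$
Indeed, the condition says that $mw$ is a logarithm of $\psi(y)$ modulo $\Gamma_\Q$. The map $w\mapsto y-\exp w$ identifies the quotient of this torsor by $\Gamma$ with $f^{-1}\T$, reversing the action. Hence $c$ reduces to $-f^*\tau$.

By~(\ref{dk}), the projection formula, and base change, the integral class $c_\xi$ becomes $c-f^*a$ in rational cohomology. So $c$ and $f^*a$ have the same reduction modulo $\Gamma$. Finally, $f^*$ is injective on $\HH^1$ with coefficients in any local system, because the fibres are connected.
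\end{proof}

\subsection{Crossing the singular fibres}

So far $a$ is defined only on $U$. To extend it we use the polarization. Cup product with $c_1(H)^{n-1}$ gives an isomorphism
$$\lambda:R^1f_*\Q|_U\to R^{2n-1}f_*\Q|_U=\Gamma_\Q,$$
which takes integral classes into $\Gamma$.

\begin{proposition}\label{global}
Suppose that $f$ has index one and $X$ has Picard number two. Then there is a class $u\in\HH^1(B,R^1f_*\Q)$ with $\lambda(u|_U)=a$.
\end{proposition}

\begin{proof}
Choose a symmetric line bundle on $A$ which induces twice the polarization given by $H$. Let $\theta\in\HH^2(A,\Q)$ be its first Chern class. Let $Q$ be the alternating form on $\Gamma_\Q$ for which $\theta=\frac12Q(\kappa,\kappa)$ on fibres. Here $Q(\ ,\ )$ denotes cup product followed by $Q$, which is symmetric on classes of degree one.

Write $\equiv$ for equality modulo classes pulled back from $U$. The difference $\theta-\frac12Q(\kappa,\kappa)$ vanishes on fibres and is invariant under inversion on $A$. Inversion acts by $-1$ on the term $E_2^{1,1}$ of the Leray spectral sequence of $A\to U$. It follows that
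$$\theta\equiv\tfrac12Q(\kappa,\kappa).$$
Using~(\ref{dk}) and the projection formula, we obtain
\begin{align*}
m^{-2}\psi^*\theta&\equiv\tfrac12Q(c,c),\\
\pr_{1*}(d^*\theta\cup\pr_2^*\xi)&\equiv\tfrac12Q(c,c)-Q(c,f^*a).
\end{align*}

Both classes on the left extend to $X^\circ$. The first is the class of an algebraic divisor, and we take its closure. For the second, represent $d^*\theta$ by a divisor on $X_U\times_UX_U$, and let $D$ be its closure in $X^\circ\times_{B^\circ}X^\circ$. This is a cycle of dimension $3n-1$, proper over each factor. The extension is Poincar\'e dual to the Borel-Moore class $\pr_{1*}([D]\cap\pr_2^*\xi)$, which has real dimension $4n-2$.

Subtracting, and applying Lemma~\ref{extend}, we find $x\in\HH^2(X,\Q)$ with
$$x|_{X_U}\equiv Q(c,f^*a).$$
This class vanishes on the fibres over $U$, and so on all fibres by Lemma~\ref{allfibres}. By proper base change its image in $\HH^0(B,R^2f_*\Q)$ is zero. The Leray spectral sequence of $f$ therefore assigns to it a class $u'\in\HH^1(B,R^1f_*\Q)$.

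As $c$ is tautological on fibres, $u'|_U$ is, up to sign, the image of $a$ under $w\mapsto Q(w,\cdot)$. The composition of this map with $\lambda$ is multiplication by a non-zero rational number, since $n\,(\iota_wQ)\wedge Q^{n-1}=\iota_w(Q^n)$. A suitable rational multiple of $u'$ is the required class.
\end{proof}

\subsection{Regluing}

A local section of $\Gamma_\Q\subset\mathrm{Lie}\,A$ is a vector field along the smooth fibres. We show that those coming from $R^1f_*\Q$ extend over the singular fibres.

\begin{lemma}\label{fields}
Let $u$ be a section of $R^1f_*\Q$ over an open set $V\subset B$. Then $\lambda(u|_{V\cap U})$ extends to a holomorphic vector field $v$ on $f^{-1}(V)$. Its flow $\exp(tv)$, $t\in\C$, consists of automorphisms over $V$ which preserve $\sigma$. The flow depends additively on $u$, and acts trivially on the sheaves $R^if_*\OO_X$.
\end{lemma}

\begin{proof}
The statement is local on $V$, so we may assume $u\in\HH^1(f^{-1}(V),\Q)$. Over $V\cap B^\circ$, represent $u$ by a smooth closed one-form and $c_1(H)$ by a K\"ahler form $\omega$. Consider the push-forward of currents
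$$\gamma:=f_*(\sigma\wedge u\wedge\omega^{n-1}).$$
The form in brackets has components of types $(n+1,n)$ and $(n+2,n-1)$, and $f_*$ lowers type by $(n,n)$. So $\gamma$ is a closed current of type $(1,0)$, in other words a closed holomorphic one-form on $V\cap B^\circ$.

Let $F$ be a fibre over $V\cap U$, and let $\tilde w$ be a lift along $F$ of a tangent vector $w$ to the base. Since $\sigma|_F=0$, and holomorphic one-forms on $F$ are translation invariant,
$$\gamma(w)=\int_F\iota_{\tilde w}\sigma\wedge u\wedge\omega^{n-1}=\pm\,\sigma(\tilde w,\lambda(u)).$$
Thus the vector field which corresponds to $\pm f^*\gamma$ under $\sigma$ extends $\lambda(u)$ over $V\cap B^\circ$. It preserves $\sigma$ because $\gamma$ is closed. It extends to all of $f^{-1}(V)$ by Lemma~\ref{codim}, since the sheaf of derivations of a normal space is reflexive.

Vector fields on complex spaces have local flows~\cite{kaup}. Ours is tangent to the fibres of a proper map, so it is complete. The last two assertions hold over $U$, where the flows are translations. They hold everywhere because $X_U$ is dense and $R^if_*\OO_X$ is torsion-free.
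\end{proof}

Now let $u\in\HH^1(B,R^1f_*\Q)$. Represent it by a cocycle $\{u_{ij}\}$ for a finite cover of $B$ by connected open sets $B_i$, and let $v_{ij}$ be the corresponding vector fields. Gluing the spaces $f^{-1}(B_i)$ by the automorphisms $\exp(tv_{ij})$ produces a family of Lagrangian fibrations
$$f_t:X_t\to B\qquad(t\in\C)$$
with $X_0=X$. Each $X_t$ is locally isomorphic to $X$ over $B$.

Locally on $B$, some multiple of each $u_{ij}$ is integral. After shrinking the cover slightly, compactness gives an integer $N>0$ such that
\begin{equation}\label{order}
\exp(Nv_{ij})=\mathrm{Id}\quad\mbox{for all }i,j.
\end{equation}
Over $U$ the maps $\exp(v_{ij})$ are translations by torsion sections, so they preserve $\T$. Hence $\T$ is reglued to a sheaf $\T_1$ of sections of $X_1$ over $U$. This is a torsor over $\Gamma_\Q/\Gamma$. We choose the direction of the gluing so that its class is
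\begin{equation}\label{newclass}
\tau+\lambda(u|_U)\bmod\Gamma.
\end{equation}

\section{Holomorphic sections}

\subsection{Extending a section}

The next result is what allows us to pass from meromorphic to holomorphic sections. It is a statement about the original projective variety $X$, but it is local on $B$, and so it will also apply after regluing.

\begin{proposition}\label{regular}
Suppose that $X$ has Picard number two. Let $V\subset B$ be a connected open set, and let $s$ be a section of $\T$ over $V\cap U$. Then $s$ extends to a holomorphic section of $f$ over $V$.
\end{proposition}

\begin{proof}
Since $B$ is normal, $V\cap U$ is connected. So $M\psi(s)=0$ for a single integer $M>0$. Define
$$\mu:X_U\to X_U,\qquad\mu(y):=y+M\psi(y),$$
and put $e:=1+Mm>1$. Then $\mu(y+g)=\mu(y)+eg$ for $g\in A$, and $\mu\circ s=s$.

The fixed locus of $\mu$ is an algebraic subvariety which is finite and \'etale over $U$. The image of $s$ is a connected component of its restriction to $V\cap U$. The closure $\Sigma\subset f^{-1}(V)$ of this image is therefore an irreducible analytic set, and $\Sigma\to V$ is projective and bimeromorphic. By normality and Lemma~\ref{codim}, $s$ extends over an open set $V'\subset V\cap B^\circ$ whose complement in $V$ is analytic of codimension at least two.

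We claim that $\mu$ extends holomorphically to a neighbourhood of $s(V')$. Take local coordinates $z_1,\ldots,z_n$ on $V'$, and let $h_k$ be the Hamiltonian vector field of $f^*z_k$. These fields commute and are tangent to the fibres. Because $s$ is a section, $f$ is a submersion along $s(V')$, so the $h_k$ are linearly independent there. Hence
$$\Phi(b,w):=\exp\Big(\sum_kw_kh_k\Big)s(b)$$
is a local isomorphism along $w=0$. Over $U$ the flows are translations, and
$$\mu(\Phi(b,w))=\Phi(b,ew).$$
This formula gives the extension.

Let $W$ be the normalization of the closure of the graph of $\mu$ in $X\times_BX$, with projections $p,q:W\to X$. Then $p$ is birational, and by the claim it is an isomorphism over a neighbourhood of $s(V')$. Represent $H$ by a divisor. Since $X$ is $\Q$-factorial, we can define a $p$-exceptional $\Q$-Cartier divisor
$$E:=p^*p_*q^*H-q^*H.$$

Recall the negativity lemma~\cite[3.39]{km98}: for a projective birational map of normal varieties, the negative of a relatively nef exceptional divisor is effective. The lemma and its proof, by reduction to surfaces, hold equally for projective bimeromorphic maps of normal complex spaces. As $-E$ is $p$-nef, we conclude that $E$ is effective.

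Over $B$, the divisor $p_*q^*H$ is numerically a multiple of $H$. Restricting to a smooth fibre shows that the multiple is $e^2$. So for each compact curve $C\subset W$ lying over a point of $B$,
\begin{equation}\label{height}
E\cdot C=e^2\,p^*H\cdot C-q^*H\cdot C.
\end{equation}

Let $\Sigma'$ be the normalization of the strict transform of $\Sigma$ under $p$. The map $\Sigma'\to V$ is projective and bimeromorphic. Since $\mu$ fixes $s$, the maps $p$ and $q$ agree on $\Sigma'$. For curves $C$ in the fibres of $\Sigma'\to V$, equation~(\ref{height}) therefore becomes
$$E|_{\Sigma'}\cdot C=(e^2-1)\,p^*H\cdot C\geq0.$$
Thus $E|_{\Sigma'}$ is effective and nef over $V$. It is also exceptional over $V$, because it is supported over $V\setminus V'$. A second application of the negativity lemma gives $E|_{\Sigma'}=0$.

It follows that $p^*H\cdot C=0$ for all such curves $C$. Since $H$ is ample and $\Sigma'\to\Sigma$ is projective and surjective, no fibre of $\Sigma\to V$ contains a curve. So $\Sigma\to V$ is a finite bimeromorphic map onto a normal space, and hence an isomorphism.
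\end{proof}

\subsection{Deformations with a section}

\begin{theorem}\label{twist}
Suppose that $X$ has Picard number two and $f$ has index one. Then there is a family of Lagrangian fibrations $X_t\to B$, $t\in\C$, all locally isomorphic to $X=X_0$ over $B$, such that $X_1\to B$ has a holomorphic section. Moreover, $X_1$ is a (projective) primitive symplectic variety.
\end{theorem}

\begin{proof}
Reglue $X$ using the class $u$ of Proposition~\ref{global}. By Lemma~\ref{lift} and~(\ref{newclass}), the torsor $\T_1$ is trivial, so it has a section over $U$. In the chart over $B_i$ this is a section $s_i$ of $\T$ over $B_i\cap U$. By Proposition~\ref{regular}, $s_i$ extends holomorphically over $B_i$. The extensions agree in $X_1$ over the dense set $U$, and so they define a global holomorphic section.

Next we show that $X_1$ is projective. Let $V$ be a Stein open subset of $B_i\cap B_j$, and consider the line bundles
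$$L_z:=\exp(zv_{ij})^*H\otimes H^{-1}\qquad(z\in\C)$$
on $f^{-1}(V)$. They are topologically trivial, so they come from $\HH^1(f^{-1}(V),\OO)=\HH^0(V,R^1f_*\OO_X)$. By Lemma~\ref{fields} their isomorphism classes are invariant under the flow, and therefore $L_{z+z'}\cong L_z\otimes L_{z'}$. By~(\ref{order}), $L_1^N\cong L_N$ is trivial.

Consequently the local bundles $H^N$ define a global section of $R^1f_{1*}\OO^*$. In the exact sequence
$$\mathrm{Pic}\,X_1\to\HH^0(B,R^1f_{1*}\OO^*)\to\HH^2(B,\OO^*)\to\HH^2(X_1,\OO^*)$$
the last map is injective, because $f_1$ has a section. So some line bundle on $X_1$ is isomorphic to $H^N$ locally over $B$. It is relatively ample, and $X_1$ is projective.

Finally, $X_1$ has a symplectic form and the same singularities as $X$. Also $R^if_{1*}\OO\cong R^if_*\OO$, by Lemma~\ref{fields}. Formula~(\ref{split}) holds for both varieties, and gives $h^1(X_1,\OO)=0$ and $h^2(X_1,\OO)=1$. Reflexive two-forms on a symplectic variety extend to a resolution (see~\cite{bl}), so Hodge symmetry shows that $X_1$ is primitive.
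\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $f:X\to B$ be a Lagrangian fibration of a $\Q$-factorial terminal primitive symplectic variety of dimension $2n$. The following are equivalent:
\begin{enumerate}
\item $f_*:\HH_{2n}(X,\Z)\to\HH_{2n}(B,\Z)$ is onto,
\item $f$ deforms to a Lagrangian fibration with a meromorphic section,
\item $f$ deforms to a Lagrangian fibration of a primitive symplectic variety with a holomorphic section.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2). The closure of a meromorphic section is a cycle of degree one, so (2) implies (1) by Lemma~\ref{invariant}. Assume (1). By Proposition~\ref{general} we may deform to Picard number two, and the index is still one by Lemma~\ref{invariant}. Theorem~\ref{twist} then gives (3).
\end{proof}

In Picard number two there are consequences for $X$ itself. In particular we solve, for these fibrations, the problem of constructing a $C^\infty$ section which is discussed in the introduction of~\cite{bkv}.

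\begin{corollary}\label{smooth}
Suppose that $X$ has Picard number two. Then $f$ has a continuous section if and only if it has index one. In that case it has a local holomorphic section at every point of $B$. If in addition $X$ is smooth, then $B\cong\PP^n$, every fibre has a component of multiplicity one, and $f$ has a $C^\infty$ section.
\end{corollary}

\begin{proof}
A continuous section gives a cycle of degree one. Conversely, assume that the index is one, and take $X_1$ as in Theorem~\ref{twist}. Its section gives local holomorphic sections of $f$. Choose a smooth partition of unity $\{\rho_k\}$ subordinate to $\{B_k\}$, and put $w_i:=\sum_k\rho_kv_{ik}$. Then $w_i-w_j=v_{ij}$. So the fibrewise automorphisms $\exp(w_i)$ patch to a homeomorphism between $X$ and $X_1$ over $B$, and we can transport the section.

If $X$ is smooth, then $B$ is a holomorphic retract of the manifold $X_1$, so it is smooth. It is $\PP^n$ by Hwang's theorem~\cite{hwang}. The homeomorphism above is then a diffeomorphism, and $f$ is a submersion along each local section.
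\end{proof}

\begin{remark}
Theorem~\ref{main} also applies to non-projective irreducible holomorphic symplectic manifolds, since their fibrations have small projective deformations~\cite[Appendix A]{efgms}. In the smooth case, the family $X_t$ is a degenerate twistor family by Abasheva and Rogov~\cite{ar}, and all its members are K\"ahler by Soldatenkov and Verbitsky~\cite{sv}. So the whole deformation takes place among irreducible holomorphic symplectic manifolds. The conclusion $B\cong\PP^n$ has recently been announced without any hypothesis on the index~\cite{base}; we have not used this.
\end{remark}

\section{A twist in a different deformation class}

We now show that the condition in Theorem~\ref{main} cannot be checked locally on $B$. The example is a quotient of an abelian variety, modelled on flat manifolds of Hantzsche-Wendt type. The idea is to make the twisting two-torsion while all stabilizers have odd order.

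\subsection{The construction}

Let $K$ be the additive group of $\mathbb F_8$, let $C:=\mathbb F_8^*$, and let $G:=K\rtimes C$. Choose a basis $\phi_0,\phi_1,\phi_2$ of $\mathrm{Hom}(K,\mathbb F_2)$. The characters
$$\chi_i(g):=(-1)^{\phi_0(ig)}\qquad(i\in C)$$
are the seven distinct non-trivial characters of $K$.

Let $E_1$ and $E_2$ be elliptic curves, with points $e_1$ and $e_2$ of order two. For $r=1,2$, let $P_r:=E_r^7$, with coordinates indexed by $C$. Let $g\in K$ and $j\in C$ act on $P_r$ by
$$(g\cdot z)_i:=\chi_i(g)z_i+\phi_r(ig)e_r,\qquad(j\cdot z)_i:=z_{ij}.$$
The first formula is an action of $K$ because $e_r=-e_r$. Conjugation by $j$ takes the action of $g$ to that of $jg$, so we have an action of $G$. Write $P_2'$ for $P_2$ with the linear action obtained by omitting the translations. We put
$$X:=(P_1\times P_2)/G,\qquad X':=(P_1\times P_2')/G,\qquad B:=P_1/G.$$

\subsection{Comparing the two fibrations}

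\begin{theorem}\label{example}
Both $X$ and $X'$ are $\Q$-factorial terminal primitive symplectic varieties of dimension fourteen, with Lagrangian fibrations over $B$. They have the following properties.
\begin{enumerate}
\item The fibration $X'\to B$ has a holomorphic section, and $X$ is obtained from $X'$ by regluing with fibrewise translations. In particular, $X\to B$ has local holomorphic sections everywhere.
\item No deformation of $X\to B$ has a meromorphic section.
\item The varieties $X$ and $X'$ are not connected by locally trivial deformations, even if we forget the fibrations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be the seven-dimensional linear representation underlying the actions. It is faithful and real. It is irreducible, since $C$ permutes the distinct characters $\chi_i$ transitively. Therefore $(R\oplus R)^G=0$, and $(\Lambda^2(R\oplus R))^G$ is one-dimensional. In coordinates $x_i$ on $P_1$ and $y_i$ on $P_2$, the invariant two-form is $\sum dx_i\wedge dy_i$. So $X$ and $X'$ are primitive symplectic orbifolds, in particular $\Q$-factorial, and the projections to $B$ are Lagrangian fibrations.

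The group $K$ acts freely on $P_1$. Indeed, if $g\neq0$ then there is an $i\in C$ with $\phi_0(ig)=0$ and $\phi_1(ig)=1$, and $g$ translates the $i$th coordinate by $e_1$. Every non-trivial stabilizer of a point of $P_1$ therefore has order seven, and is conjugate to $C$. The fixed locus of $C$ in $P_1\times P_2$, or in $P_1\times P_2'$, has codimension twelve. Hence $X$ and $X'$ are terminal by~\cite{namikawa}.

\medskip\noindent
(1) The origin of $P_2'$ gives a section of $X'$. Let $p\in P_1$ have stabilizer $G_p$. Since $C$ fixes the origin of $P_2$, the group $G_p$ fixes some point $y\in P_2$. Translation by $y$ is then a $G_p$-equivariant isomorphism $P_2'\to P_2$. It identifies $X'$ with $X$ over a neighbourhood of the image of $p$. Two such identifications differ by fibrewise translations.

\medskip\noindent
(2) By Theorem~\ref{main} it suffices to show that the index is not one. Write $E_r=\C/L_r$, and let
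$$\Lambda=\bigoplus_{i\in C}\Lambda_i,\qquad\Lambda_i=L_1\oplus L_2,$$
be the lattice of $P_1\times P_2$. Let $\Pi$ be the group of all lifts of elements of $G$ to $\C^{14}$. It is an extension of $G$ by $\Lambda$. Let $U\subset B$ be the image of the set on which $G$ acts freely. The complement of that set has codimension six in $P_1$, so $\pi_1(X_U)=\Pi$. The local system $\Gamma$ is $L_2^7$ with the linear action of $G$.

Suppose that the index is one. By Lemma~\ref{taut} there is a crossed homomorphism $\Pi\to L_2^7$ which is the identity on $L_2^7\subset\Lambda$. Restrict it to the preimage $\Pi_K$ of $K$, and take the coordinate $i=1$. We obtain a map $\beta:\Pi_K\to L_2$ with
$$\beta(\gamma\gamma')=\beta(\gamma)+\chi_1(\gamma)\beta(\gamma').$$
Its restriction to $\Lambda$ is a $K$-equivariant homomorphism. It vanishes on $\Lambda_i$ for $i\neq1$, because $\chi_i\neq\chi_1$, and it sends $(0,l)\in\Lambda_1$ to $l$.

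Choose $g\in K$ with $\phi_0(g)=\phi_1(g)=0$ and $\phi_2(g)=1$. It has a lift $\tilde g\in\Pi_K$ which acts on the coordinates $(x_1,y_1)$ as translation by $(0,l/2)$, where $l\in L_2\setminus2L_2$. Then $\tilde g^2$ lies in $\Lambda$, with component $(0,l)$ in $\Lambda_1$. Hence
$$l=\beta(\tilde g^2)=2\beta(\tilde g)\in2L_2,$$
which is a contradiction.

\medskip\noindent
(3) The fundamental group of the smooth locus is invariant under locally trivial deformation~\cite{av}. For $X$ it is $\Pi$, and for $X'$ it is the analogous group $\Pi'$. By Bieberbach's theorem, each of these groups determines its translation lattice $\Lambda$. It therefore determines $G$, its normal Sylow subgroup $K$, and the decomposition of $\Lambda$ into the eigenlattices $\Lambda_i$ of $K$, up to their order.

For each $i$, consider the map
$$\ker\chi_i\to\Lambda_i/2\Lambda_i,\qquad g\mapsto(\tilde g^2)_i.$$
It does not depend on the lift $\tilde g$, so it too is determined by the abstract group. Identify $\Lambda_i/2\Lambda_i$ with the two-torsion subgroup of $E_1\times E_2$. For $\Pi$ the map is $g\mapsto(\phi_1(ig)e_1,\phi_2(ig)e_2)$, which is injective. For $\Pi'$ it is $g\mapsto(\phi_1(ig)e_1,0)$, which has a kernel of order two. So $\Pi$ and $\Pi'$ are not isomorphic.
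\end{proof}

\begin{remark}
The base of this example is not Fano, and the smooth locus of $X$ has infinite fundamental group. We do not know whether a fibration over $\PP^n$ with local sections everywhere must have index one. By Theorem~\ref{main}, a positive answer would mean that every such fibration deforms to one with a holomorphic section.
\end{remark}

\end{document}
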